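\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PTL}{\mathcal{PTL}}
\newcommand{\RCC}{\mathcal{RCC}\text{-}8}
\newcommand{\BRCC}{\mathcal{BRCC}\text{-}8}
\newcommand{\RC}{\mathcal{RC}}
\newcommand{\RCmax}{\mathcal{RC}^{max}}
\newcommand{\Reg}{\mathrm{RC}}
\newcommand{\U}{\mathbin{\mathcal U}}
\newcommand{\Si}{\mathbin{\mathcal S}}
\newcommand{\I}{\mathbf I}
\newcommand{\Con}{\mathsf C}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\eq}{\mathsf{eq}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Non-deterministic Semantics for Spatio-Temporal Logics of Regions}
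\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spatio-temporal logics $\PTL\times\RCC$, $\PTL\times\BRCC$ and $\PTL\times\RC$ describe regular closed subsets of a topological space as they change in time. Temporal operators apply both to formulas and to regions, where they denote regularized infinite unions and intersections. These logics were known to be decidable under the finite state assumption, which allows each region only finitely many values. Their decidability without this assumption was an open problem.

We prove that they are decidable over arbitrary topological spaces, with time $\N$ or $\Z$. Satisfiability is \textsc{ExpSpace}-complete for the first two logics and 2\textsc{ExpSpace}-complete for the third. The proof adapts the non-deterministic quasimodels of Dynamic Topological Logic, and represents boundary points by paths along which eventualities need never be realized. We also establish two limits of this result. Satisfiability becomes $\Sigma^1_1$-hard if interior operators may be nested, and it is $\Sigma^1_1$-complete for all three logics over each Euclidean space.
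\end{abstract}

\section{Introduction}

{\em Spatio-temporal logics of regions} were introduced by Wolter and Zakharyaschev \cite{wzkr} for qualitative reasoning about objects that move in a topological space. A variable $q$ denotes a regular closed set $q^n$ at each moment $n$, and such sets are compared by topological relations like those of the Region Connection Calculus $\RCC$ \cite{rcc}. The operators of the linear temporal logic $\PTL$ may be applied to statements and also to regions. For example, if $q$ is the area where it is raining, then the area where it is going to rain is
\[(\Diamond q)^n=\cl\bigcup_{m>n}q^m.\]

Gabelaia, Kontchakov, Kurucz, Wolter and Zakharyaschev \cite{jair} arranged these logics in a hierarchy; see also \cite{book,handbook}. The spatial component $L$ is taken from
\[\RCC\subset\BRCC\subset\RC\subset\RCmax\subset\mathcal S4_u.\]
Here $\BRCC$ adds Boolean operations on regions, $\RC$ adds relations between any number of regions and their interiors, $\RCmax$ allows nested interiors, and $\mathcal S4_u$ allows arbitrary sets in place of regions. One writes $\PTL\times L$ for the full combination, and $\PTL\circ L$ if `next' is the only temporal operator applied to spatial objects. For time $\N$ or $\Z$, the situation is the following.

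\begin{enumerate}
\item Arbitrary sets:

$\PTL\times\mathcal S4_u$ is undecidable \cite{jair}. The closely related Dynamic Topological Logic of homeomorphisms is not recursively enumerable \cite{konev}.

\item The fragments with `next':

$\PTL\circ\RCC$, $\PTL\circ\BRCC$ and $\PTL\circ\RC$ are complete for \textsc{PSpace}, \textsc{ExpSpace} and 2\textsc{ExpSpace}, respectively \cite{jair}.

\item The finite state assumption:

A model satisfies the {\em finite state assumption} (FSA) if each term takes only finitely many values in it. Under FSA, $\PTL\times\BRCC$ is \textsc{ExpSpace}-complete and $\PTL\times\RC$ is 2\textsc{ExpSpace}-complete \cite{jair}. The assumption makes all unions finite, so it excludes, for instance, a region that grows forever.

\item The full logics over arbitrary spaces:

Decidability without FSA was left open in \cite{wzkr,jair}, even for $\PTL\times\RCC$, and we know of no later progress. Our main result, Theorem \ref{main}, is that $\PTL\times\RC$ is decidable and 2\textsc{ExpSpace}-complete, and that $\PTL\times\BRCC$ and $\PTL\times\RCC$ are \textsc{ExpSpace}-complete. The lower bound for $\PTL\times\RCC$ is also new under FSA.

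\item Nested interiors:

$\RCmax$ is \textsc{PSpace}-complete, and its temporal extensions were not classified in \cite{jair}. We show that they are $\Sigma^1_1$-hard, even if only `next' or only `eventually' is applied to regions (Theorem \ref{max}).

\item Euclidean spaces:

Without time, $\RCC$ and $\BRCC$ are decidable over each $\R^d$ \cite{renz,wzecai}. We show that all three logics of item 4 are $\Sigma^1_1$-complete over $\R^d$, and so is $\PTL\circ\BRCC$ (Theorem \ref{euclid}).
\end{enumerate}

The obstacle in item 4 is that a point may belong to $\Diamond q$ without ever belonging to $q$. The usual reduction to Kripke frames loses such points. Fern\'andez-Duque \cite{fd} met a similar obstacle in Dynamic Topological Logic and overcame it with {\em non-deterministic quasimodels}. In these, a world has several temporal successors, the successor relation is continuous, and an eventuality has to be realized only along some path. A topological model is recovered from the paths, two of them being close when they are comparable for a long time. He later used the method to decide an intuitionistic temporal logic \cite{fditl}.

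We take this idea from \cite{fd}, with two changes. Our space does not vary with time, so continuity is required in both temporal directions. Also, the paths that fail to realize their eventualities, which are discarded in \cite{fd}, are kept here and become boundary points. Our worlds are essentially the `brooms' and `forks' of \cite{wzecai,jair}. There are finitely many of them, so Kruskal's Theorem is not needed and we obtain elementary bounds. The presentation of a quasimodel as a sequence of states follows \cite{hwz}.

The logics are defined in \S\ref{basic} and the quasimodels in \S\ref{secq}. In \S\ref{secgen} we build a model from a quasimodel, and in \S\ref{secext} we do the converse. The main theorem is proved in \S\ref{secdec}. The two negative results occupy \S\ref{secmax} and \S\ref{seceuc}.

\section{Spatio-temporal logics of regions}\label{basic}

Throughout, the flow of time $T$ is $\N$ or $\Z$, and all spaces are non-empty. A subset $A$ of a space $X$ is {\em regular closed} if $A=\cl\inte A$. These sets, ordered by inclusion, form a complete Boolean algebra $\Reg(X)$, in which
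\begin{gather*}
-A=\cl(X\setminus A),\qquad A+B=A\cup B,\\
A\cdot B=\cl\inte(A\cap B),\qquad \textstyle\bigvee_iA_i=\cl\bigcup_iA_i.
\end{gather*}
In particular, $\inte A=X\setminus(-A)$, and finitely many regions whose sum is $1$ cover $X$.

{\em Region terms} $\varrho$, {\em spatial terms} $\tau$ and {\em formulas} $\varphi$ are given by
\begin{align*}
\varrho&::=p\mid-\varrho\mid\varrho+\varrho\mid\varrho\U\varrho\mid\varrho\Si\varrho,\\
\tau&::=\varrho\mid\overline\tau\mid\tau\sqcap\tau\mid\I\tau,\\
\varphi&::=\forall\tau\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\U\varphi\mid\varphi\Si\varphi,
\end{align*}
where $p$ is a variable. The length of $\varphi$ is denoted $|\varphi|$.

\begin{defn}[model]
A {\em model} consists of a space $X$ and a set $p^n\in\Reg(X)$ for each variable $p$ and each $n\in T$.
\end{defn}

The values $\varrho^n$ of region terms are defined using $-$ and $+$ of $\Reg(X)$ and
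\[
(\varrho\U\sigma)^n=\cl\inte\bigcup_{m>n}\Big(\sigma^m\cap\bigcap_{n<k<m}\varrho^k\Big),
\]
with the mirror image for $\Si$. In spatial terms, $\overline{\tau}$, $\sqcap$ and $\I$ denote set complement, intersection and interior. The formula $\forall\tau$ is true at $n$ if $\tau^n=X$. The formula $\psi\U\chi$ is true at $n$ if $\chi$ is true at some $m>n$ and $\psi$ is true at all moments strictly in between; $\Si$ is again symmetric. A formula is {\em satisfiable} if it is true at some moment of some model. Up to notation, this is the semantics of \cite{jair}.

We use $0$, $1$ and $\cdot$ in region terms with their Boolean meanings, and put $\nx\varrho=0\U\varrho$ and $\Diamond\varrho=1\U\varrho$. On formulas, $\nx$ and $\Diamond$ are defined in the same way, $\Box=\neg\Diamond\neg$, and $\Box^+\psi=\psi\wedge\Box\psi$. We write $\tau_1\leq\tau_2$ for $\forall\,\overline{\tau_1\sqcap\overline{\tau_2}}$ and $\tau_1=\tau_2$ for the two inclusions. The {\em contact} formula $\Con(\varrho,\sigma)$ is $\neg\forall\,\overline{\varrho\sqcap\sigma}$; it says that the two regions have a common point.

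The whole language is $\PTL\times\RCmax$. In $\PTL\times\RC$, the operator $\I$ is applied to region terms only. In $\PTL\times\BRCC$, the only atomic formulas are
\[
\forall\,\overline{\varrho\sqcap\sigma},\qquad\forall\,\overline{\I\varrho\sqcap\I\sigma},\qquad\varrho\leq\sigma,\qquad\varrho\leq\I\sigma.
\]
These are equivalent to the negations of $\Con(\varrho,\sigma)$, $\Con(\varrho\cdot\sigma,\varrho\cdot\sigma)$, $\Con(\varrho\cdot-\sigma,\varrho\cdot-\sigma)$ and $\Con(\varrho,-\sigma)$, respectively. So we may assume that formulas of $\PTL\times\BRCC$ are built from contact formulas. Finally, $\PTL\times\RCC$ has the same four kinds of atoms, but neither $-$ nor $+$. In this language $\nx\varrho$ stands for $\varrho\U\varrho$, which has the same value.

A countable union of nowhere dense sets can have non-empty interior, so the following lemma needs an argument.

\begin{lem}\label{join}
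In every model,
\[
(\varrho\U\sigma)^n=\bigvee_{m>n}\Big(\sigma^m\cdot\prod_{n<k<m}\varrho^k\Big),
\]
and symmetrically for $\Si$.
\end{lem}
\proof
Let $A_m=\sigma^m\cap\bigcap_{n<k<m}\varrho^k$, so that the right-hand side is $J=\bigvee_{m>n}\cl\inte A_m$. Clearly $J\subseteq(\varrho\U\sigma)^n$. As $J$ is closed, it remains to show that the open set $O=(\inte\bigcup_mA_m)\setminus J$ is empty.

We prove by induction on $m>n$ that $O\cap\sigma^m=\varnothing$ and $O\subseteq\varrho^m$. By the induction hypothesis, $O\cap\inte\sigma^m\subseteq\inte A_m\subseteq J$. Hence $O$ misses $\inte\sigma^m$, and therefore its closure $\sigma^m$. Each point of $O$ lies in some $A_l$, and now necessarily $l>m$. This gives $O\subseteq\varrho^m$.

Thus $O$ misses every $A_m$, and so is empty. The proof for $\Si$ is the same.
\endproof

By the infinite distributive law of complete Boolean algebras, it follows that
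\begin{equation}\label{unfold}
\begin{aligned}
(\varrho\U\sigma)^n&=\sigma^{n+1}+\varrho^{n+1}\cdot(\varrho\U\sigma)^{n+1},\\
(\varrho\Si\sigma)^{n+1}&=\sigma^{n}+\varrho^{n}\cdot(\varrho\Si\sigma)^{n}.
\end{aligned}
\end{equation}

\section{Non-deterministic quasimodels for regions}\label{secq}

Fix a formula $\varphi$ of $\PTL\times\RC$, and let $\Theta$ be the set of its region subterms. A {\em type} is a set $t\subseteq\Theta$ such that, for terms in $\Theta$,
\[
-\varrho\in t\Leftrightarrow\varrho\notin t,\qquad\varrho+\sigma\in t\Leftrightarrow(\varrho\in t\text{ or }\sigma\in t).
\]
A type describes a small open set. A point may lie on the boundary of several such sets, and will be described by several types.

\begin{defn}[world]
A {\em world} is a non-empty set $w$ of types. For $\varrho\in\Theta$, put $w\models\varrho$ if some $t\in w$ contains $\varrho$, and $w\models\I\varrho$ if every $t\in w$ does. Extend $\models$ to the spatial terms of $\varphi$ by reading complement and $\sqcap$ as negation and conjunction.

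A set $W$ of worlds is {\em open} if $\{t\}\in W$ whenever $t\in w\in W$.
\end{defn}

\begin{defn}[sensible pair; successor]
A pair $(t,t')$ of types is {\em sensible} if, for terms in $\Theta$,
\begin{align*}
\varrho\U\sigma\in t&\Leftrightarrow\sigma\in t'\text{ or }\{\varrho,\varrho\U\sigma\}\subseteq t',\\
\varrho\Si\sigma\in t'&\Leftrightarrow\sigma\in t\text{ or }\{\varrho,\varrho\Si\sigma\}\subseteq t.
\end{align*}
For worlds $w,w'$, write $w\mathrel gw'$ if every $t\in w$ forms a sensible pair $(t,t')$ with some $t'\in w'$, and every $t'\in w'$ forms a sensible pair $(t,t')$ with some $t\in w$.
\end{defn}

If we regard the singletons $\{t\}$ with $t\in w$ as the worlds accessible from $w$, then the two halves of this condition express that $g$ and its converse are continuous in the sense of \cite{fd}.

Let $(W_n)_{n\in T}$ be a sequence of sets of worlds. A {\em trace} is a sequence of types $(t_n)_{n\in J}$, indexed by an interval $J$ of $T$, such that $\{t_n\}\in W_n$ for all $n\in J$ and all consecutive pairs are sensible.

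\begin{defn}[non-deterministic quasimodel]
A {\em non-deterministic quasimodel} is a sequence $\mathfrak Q=(W_n)_{n\in T}$ of sets of worlds such that, for all $n\in T$:
\begin{enumerate}
\item[(Q1)] $W_n$ is non-empty and open.
\item[(Q2)] Each world of $W_n$ has a $g$-successor in $W_{n+1}$, and each world of $W_{n+1}$ has a $g$-predecessor in $W_n$.
\item[(Q3)] If $\{t\}\in W_n$ and $\varrho\U\sigma\in t$, then there is a trace $t_n,\dots,t_m$ with $m>n$, $t_n=t$ and $\sigma\in t_m$. If $\{t\}\in W_n$ and $\varrho\Si\sigma\in t$, then there is a trace $t_m,\dots,t_n$ with $m<n$, $t_n=t$ and $\sigma\in t_m$.
\end{enumerate}
A subformula $\forall\tau$ of $\varphi$ is {\em true at $n$} if $w\models\tau$ for all $w\in W_n$. Truth is extended to the other subformulas as in models, and $\mathfrak Q$ {\em satisfies} $\varphi$ if $\varphi$ is true at some $n$.
\end{defn}

Condition (Q3) concerns singleton worlds only. If $t$ belongs to a larger world $w$, the trace that realizes an eventuality of $t$ is free to leave the successors of $w$. Figure \ref{example} shows why this freedom is needed.

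\begin{figure}[htp]
\[
\xymatrix{
\{a\}\ar@(ul,ur)[]^g & & \{b\}\ar@(ul,ur)[]^g\ar@{<->}[r]^g & \{c\}\ar@(ul,ur)[]^g\\
& \{a,b\}\ar@(dl,dr)[]_g\ar@{~>}[ul]\ar@{~>}[ur] & &
}
\]
\caption{The formula $\Con(p,\Diamond q)\wedge\Box\neg\Con(p,q)\wedge\Box^+(p=\nx p)$ says that a fixed region touches $\Diamond q$ but never touches $q$. It has no model with FSA, and none on an Aleksandrov space, since there $\Diamond q$ is just the union of the later values of $q$. It is satisfied in the quasimodel that has the four worlds above at every moment. Omitting Boolean compounds, the types are $a=\{p,\nx p\}$, $b=\{\Diamond q\}$ and $c=\{q,\Diamond q\}$. The only path through $\{a,b\}$ never meets $q$.}
\label{example}
\end{figure}

\section{Generating models from quasimodels}\label{secgen}

In this section $\mathfrak Q=(W_n)_{n\in T}$ is a quasimodel. Its realizing traces will become isolated points, and its paths of worlds will become limits of these points.

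\subsection{Realizing traces}

A {\em run} is a trace $r$ defined on all of $T$ such that $\varrho\U\sigma\in r(n)$ implies $\sigma\in r(m)$ for some $m>n$, and $\varrho\Si\sigma\in r(n)$ implies $\sigma\in r(m)$ for some $m<n$.

By sensibility, eventualities {\em persist} along any trace: if $\varrho\U\sigma\in t_n$ and $\sigma\notin t_k$ for $n<k\leq m$, then all these $t_k$ contain both $\varrho$ and $\varrho\U\sigma$. The mirror image holds for $\Si$.

\begin{lem}\label{run}
Let $r$ be a run and $\varrho\U\sigma\in\Theta$. Then $\varrho\U\sigma\in r(n)$ if and only if there is $m>n$ such that $\sigma\in r(m)$ and $\varrho\in r(k)$ for $n<k<m$. The symmetric statement holds for $\Si$.
\end{lem}
\proof
From left to right, take the least $m>n$ with $\sigma\in r(m)$ and use persistence. From right to left, sensibility gives $\varrho\U\sigma\in r(k)$ for $k=m-1,\dots,n$ in turn.
\endproof

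\begin{lem}\label{extend}
Every finite non-empty trace extends to a run.
\end{lem}
\proof
By (Q1) and (Q2), a finite trace can be prolonged by one step to the right, and also to the left unless it begins at the first moment of $T$.

We extend to the right in stages. At each stage we first prolong the trace by one step, and then treat one $\U$-term of $\Theta$, if there are any, in cyclic order. To treat $\varrho\U\sigma$, append the trace given by (Q3) if the last type contains $\varrho\U\sigma$, and do nothing otherwise. In the resulting trace, an unrealized $\varrho\U\sigma$ would persist until its next treatment, which realizes it. So all $\U$-terms are realized.

If $T=\Z$, extend to the left in the same way. If $T=\N$, extend to the left arbitrarily until moment $0$. An unrealized $\Si$-term would then persist to moment $0$, where (Q3) forbids it.
\endproof

A {\em path} is a sequence $(w_n)_{n\in T}$ with $w_n\in W_n$ and $w_n\mathrel gw_{n+1}$ for all $n$. By (Q2), each world of each $W_n$ is the $n$-th entry of some path. A path need not contain any run, but it can always be approximated by runs.

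\begin{lem}\label{approx}
For every path $(w_n)_{n\in T}$ there are runs $r_0,r_1,\dots$ such that, for all $n\in T$ and all types $t$,
\[
t\in w_n\iff r_j(n)=t\text{ for infinitely many }j.
\]
\end{lem}
\proof
List the pairs $(n,t)$ with $t\in w_n$ as $(n_j,s_j)_{j\in\N}$, each pair occurring infinitely often. Let $J_j$ be a finite interval of $T$ that contains $n_j$ and $T\cap[-j,j]$. Starting from $s_j$ at $n_j$ and using the two halves of the definition of $g$, choose types $t_k\in w_k$ for $k\in J_j$ with $t_{n_j}=s_j$ and with sensible consecutive pairs. By (Q1) this is a trace. Let $r_j$ be a run extending it.

If $t\in w_n$, then $r_j(n)=t$ whenever $(n_j,s_j)=(n,t)$. If $t\notin w_n$, then $r_j(n)\neq t$ for all $j\geq|n|$.
\endproof

\subsection{Limit models}

Let $\Omega=\N\times(\N\cup\{\infty\})$ be the topological sum of countably many convergent sequences. The points of $D=\N\times\N$ are isolated, and $(i,j)$ converges to $(i,\infty)$ as $j\to\infty$.

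The set $D$ is dense, so each $E\in\Reg(\Omega)$ equals $\cl(E\cap D)$. Conversely, if $A\subseteq D$, then $\cl A$ is regular closed and $D\cap\cl A=A$. Hence $A\mapsto\cl A$ is an order isomorphism from the power set of $D$ onto $\Reg(\Omega)$. In particular, it preserves the Boolean operations and arbitrary joins.

\begin{defn}[limit model]
Choose paths $(w^i_n)_{n\in T}$, for $i\in\N$, such that $W_n=\{w^i_n:i\in\N\}$ for every $n$. Let $r_{(i,0)},r_{(i,1)},\dots$ be the runs given by Lemma \ref{approx} for the $i$-th path. The {\em limit model} $\lim\mathfrak Q$ has the space $\Omega$ and
\[p^n=\cl\{y\in D:p\in r_y(n)\}.\]
Put $w_n(y)=\{r_y(n)\}$ for $y\in D$, and $w_n(i,\infty)=w^i_n$.
\end{defn}

\begin{lem}\label{truth}
If $\tau$ is a spatial term of $\varphi$, then in $\lim\mathfrak Q$ we have $x\in\tau^n$ if and only if $w_n(x)\models\tau$.
\end{lem}
\proof
First, for all $\varrho\in\Theta$,
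\[\varrho^n=\cl\{y\in D:\varrho\in r_y(n)\}.\]
This follows by induction from the isomorphism above. For $-$ and $+$ we use the definition of a type, and for $\U$ and $\Si$ we compare Lemma \ref{join} with Lemma \ref{run}.

Next, for every set $Q$ of types,
\[
\cl\{y\in D:r_y(n)\in Q\}=\{x\in\Omega:w_n(x)\cap Q\neq\varnothing\}.
\]
This is immediate at isolated points. At $(i,\infty)$ it follows from Lemma \ref{approx}, since $Q$ is finite.

Taking for $Q$ the set of types that contain $\varrho$, we obtain the lemma for $\tau=\varrho$. Taking the other types, we see that $x\in-(\varrho^n)$ exactly when some type in $w_n(x)$ omits $\varrho$. As $\inte\varrho^n$ is the complement of $-(\varrho^n)$, the lemma holds for $\tau=\I\varrho$. The cases of complement and $\sqcap$ are immediate.
\endproof

\begin{thm}\label{sound}
If $\mathfrak Q$ satisfies $\varphi$, then so does $\lim\mathfrak Q$.
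\end{thm}
\proof
We have $\{w_n(x):x\in\Omega\}=W_n$. By Lemma \ref{truth}, each atom of $\varphi$ is true at the same moments in $\mathfrak Q$ and in $\lim\mathfrak Q$. The same then holds for $\varphi$.
\endproof

\section{Extracting quasimodels from models}\label{secext}

Now fix a model on an arbitrary space $X$. For a type $t$, define in $\Reg(X)$
\[
[t]_n=\prod_{\varrho\in t}\varrho^n\cdot\prod_{\varrho\in\Theta\setminus t}-(\varrho^n).
\]
For a subset of $\Theta$ that is not a type, this product would be $0$. So for each $n$ the regions $[t]_n$ have sum $1$ and pairwise products $0$. Put
\[
w_n(x)=\{t:x\in[t]_n\},\qquad W_n=\{w_n(x):x\in X\}.
\]
The regions $[t]_n$ cover $X$, so $w_n(x)$ is a world.

\begin{lem}\label{sim}
If $\tau$ is a spatial term of $\varphi$, then $x\in\tau^n$ if and only if $w_n(x)\models\tau$.
\end{lem}
\proof
Finite sums are unions. Hence $\varrho^n$ is the union of the $[t]_n$ with $\varrho\in t$, and $X\setminus\inte\varrho^n=-(\varrho^n)$ is the union of the others. This settles the cases $\varrho$ and $\I\varrho$, and the remaining ones are immediate.
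\endproof

\begin{lem}\label{isquasi}
The sequence $(W_n)_{n\in T}$ is a non-deterministic quasimodel.
\end{lem}
\proof
Suppose $[t]_n\neq0$ and pick $y\in\inte[t]_n$. For $s\neq t$ we have $[s]_n\subseteq-[t]_n$, so $y\notin[s]_n$. Thus
\[[t]_n\neq0\iff\{t\}\in W_n,\]
and (Q1) follows.

If $[t]_n\cdot[t']_{n+1}\neq0$, then $(t,t')$ is sensible by \eqref{unfold}. Let $t\in w_n(x)$. Since
\[[t]_n=\bigcup_{t'}\,[t]_n\cdot[t']_{n+1},\]
the point $x$ lies in one of the products on the right. For the corresponding $t'$, the pair $(t,t')$ is sensible and $t'\in w_{n+1}(x)$. Exchanging the roles of $n$ and $n+1$ gives the other half of $w_n(x)\mathrel gw_{n+1}(x)$. This proves (Q2).

For (Q3), let $\{t\}\in W_n$ and $\varrho\U\sigma\in t$. Then $0\neq[t]_n\leq(\varrho\U\sigma)^n$, so by Lemma \ref{join} there is $m>n$ with $[t]_n\cdot\sigma^m\neq0$. Splitting this region by the types at moments $n+1,\dots,m$, we find $t_{n+1},\dots,t_m$ with
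\[
[t]_n\cdot[t_{n+1}]_{n+1}\cdots[t_m]_m\cdot\sigma^m\neq0.
\]
Then $t,t_{n+1},\dots,t_m$ is a trace and $\sigma\in t_m$. The case of $\Si$ is symmetric.
\endproof

\begin{thm}\label{complete}
For a formula $\varphi$ of $\PTL\times\RC$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is satisfiable;
\item $\varphi$ is satisfied in a non-deterministic quasimodel;
\item $\varphi$ is satisfiable on $\Omega$;
\item $\varphi$ is satisfiable on $\Q$.
\end{enumerate}
\end{thm}
\proof
Lemmas \ref{sim} and \ref{isquasi} show that 1 implies 2, and Theorem \ref{sound} that 2 implies 3. The projection $\Omega\times\Q\to\Omega$ is continuous, open and onto. Taking preimages under it commutes with closure, interior and all set operations, and so turns a model of $\varphi$ into a model of $\varphi$. The space $\Omega\times\Q$ is countable and metrizable and has no isolated points, so it is homeomorphic to $\Q$ by Sierpi\'nski's theorem. Thus 3 implies 4, which trivially implies 1.
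\endproof

\section{A decision procedure}\label{secdec}

\subsection{Searching for quasimodels}

It is enough to decide whether $\varphi$ is true at moment $0$ of some quasimodel. For $T=\Z$ we can shift time, and for $T=\N$ we can replace $\varphi$ by $\varphi\vee\Diamond\varphi$.

\begin{defn}[state]
A {\em state} is a pair $(W,\Phi)$, where $W$ is a non-empty open set of worlds and $\Phi$ is a set of subformulas of $\varphi$ that respects $\neg$ and $\wedge$, and contains a subformula $\forall\tau$ exactly when all worlds of $W$ satisfy $\tau$.

Write $(W,\Phi)\to(W',\Phi')$ if $W,W'$ satisfy (Q2) and $(\Phi,\Phi')$ is sensible, where sensibility is defined as for types, with subformulas in place of terms.
\end{defn}

A sequence $(W_0,\Phi_0)\to(W_1,\Phi_1)\to\cdots$ is {\em forward fulfilling} if the $\U$-half of (Q3) holds for all $n\geq0$, and whenever $\psi\U\chi\in\Phi_n$ there is $m>n$ with $\chi\in\Phi_m$. A {\em backward fulfilling} sequence $\cdots\to(W_{-1},\Phi_{-1})\to(W_0,\Phi_0)$ is defined symmetrically, using $\Si$.

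\begin{lem}\label{halves}
The formula $\varphi$ is true at moment $0$ of a quasimodel if and only if there is a state $(W_0,\Phi_0)$ with $\varphi\in\Phi_0$ that begins a forward fulfilling sequence and
\begin{enumerate}
\item if $T=\Z$, ends a backward fulfilling sequence;
\item if $T=\N$, has no $\Si$-term in any of its types and no $\Si$-formula in $\Phi_0$.
\end{enumerate}
\end{lem}
\proof
Given a quasimodel, let $\Phi_n$ be the set of subformulas true at $n$.

Conversely, the given states form a sequence $(W_n,\Phi_n)_{n\in T}$ that satisfies (Q1) and (Q2). Suppose that $n<0$, $\{t\}\in W_n$ and $\varrho\U\sigma\in t$. Extend $t$ to a trace on $[n,0]$. Either $\sigma$ occurs on it after $n$, or $\varrho\U\sigma$ persists to moment $0$, where (Q3) holds. An $\Si$-term at a positive moment is treated symmetrically; if $T=\N$, it cannot persist to moment $0$. So (Q3) holds everywhere.

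For the same reason all $\U$- and $\Si$-formulas in the sets $\Phi_n$ are realized. By induction on subformulas, arguing as in Lemma \ref{run}, $\Phi_n$ is the set of subformulas true at $n$.
\endproof

We check (Q3) with the breakpoint technique of Miyano and Hayashi \cite{mh}. Let $P(W)$ be the set of pairs $(t,\theta)$ such that $\{t\}\in W$ and $\theta$ is a $\U$-term in $t$. Define a finite graph whose vertices are the triples $(W,\Phi,A)$, with $(W,\Phi)$ a state and $A\subseteq P(W)$. There is an edge from $(W,\Phi,A)$ to $(W',\Phi',A')$ if $(W,\Phi)\to(W',\Phi')$ and one of the following holds:
\begin{enumerate}
\item $A=\varnothing$ and $A'=P(W')$;
\item $A\neq\varnothing$, and for each $(t,\varrho\U\sigma)\in A$ there is a sensible pair $(t,t')$ with $\{t'\}\in W'$ such that $\sigma\in t'$ or $(t',\varrho\U\sigma)\in A'$.
\end{enumerate}
An infinite walk $(W_n,\Phi_n,A_n)_{n\geq0}$ is {\em accepting} if $A_n=\varnothing$ for infinitely many $n$ and, for each subformula $\psi\U\chi$, there are infinitely many $n$ with $\chi\in\Phi_n$ or $\psi\U\chi\notin\Phi_n$.

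\begin{lem}\label{walk}
A state $(W,\Phi)$ begins a forward fulfilling sequence if and only if there is an accepting walk from $(W,\Phi,\varnothing)$.
\end{lem}
\proof
By persistence, the two conditions on the sets $\Phi_n$ are equivalent. It remains to consider (Q3).

Take an accepting walk, and let $\{t\}\in W_n$ and $\varrho\U\sigma\in t$. Choose $m\geq n$ with $A_m=\varnothing$, and extend $t$ to a trace $t_n,\dots,t_{m+1}$. If $\sigma$ does not occur on it after $n$, then $(t_{m+1},\varrho\U\sigma)\in P(W_{m+1})=A_{m+1}$. Prolong the trace using clause 2. Since some later $A_l$ is empty, the trace must meet $\sigma$.

Conversely, take a forward fulfilling sequence and set $A_0=\varnothing$. If $A_n=\varnothing$, let $A_{n+1}=P(W_{n+1})$. Otherwise, choose for each $(t,\varrho\U\sigma)\in A_n$ a shortest trace as in (Q3), and let $t'$ be its second entry. Let $A_{n+1}$ consist of those resulting pairs $(t',\varrho\U\sigma)$ for which $\sigma\notin t'$. At each step of the second kind the maximum length of the shortest traces decreases, so $A_n$ is empty infinitely often.
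\endproof

For $\PTL\times\BRCC$ we can restrict the search to small worlds.

\begin{lem}\label{forks}
If $\varphi$ is built from contact formulas and is true at moment $0$ of a quasimodel, then it is true at moment $0$ of a quasimodel whose worlds have at most two elements.
\end{lem}
\proof
Let $W'_n$ consist of all one- and two-element subsets of worlds in $W_n$. By (Q1), $W_n$ and $W'_n$ have the same singletons, so (Q1) and (Q3) are preserved. Suppose $v\subseteq w$ and $w\mathrel gw'$. Choose a sensible successor in $w'$ for each element of $v$, and let $v'$ be the set of chosen types. Then $v\mathrel gv'$ and $|v'|\leq|v|$. Predecessors are found in the same way, so (Q2) is preserved. Finally, a world satisfies $\varrho\sqcap\sigma$ if and only if one of its subsets of size one or two does. Hence the same contact formulas are true at each moment.
\endproof

\begin{prop}\label{upper}
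Satisfiability is in 2\textsc{ExpSpace} for $\PTL\times\RC$, and in \textsc{ExpSpace} for $\PTL\times\BRCC$.
\end{prop}
\proof
By Theorem \ref{complete} and Lemmas \ref{halves} and \ref{walk}, it suffices to guess a state and look for an accepting walk from it. If $T=\Z$, we also do so in the mirror image of the graph. An accepting walk exists exactly when one can reach a cycle that meets each of at most $|\varphi|+1$ given sets of vertices. This can be checked non-deterministically while storing a constant number of vertices, and edges can be recognized in space polynomial in the size of a vertex.

There are at most $2^{|\varphi|}$ types and at most $2^{2^{|\varphi|}}$ worlds, so a vertex has doubly exponential size. For $\PTL\times\BRCC$, rewrite the atoms as contact formulas, which increases the length linearly. By Lemma \ref{forks} we then need only $2^{O(|\varphi|)}$ worlds, and a vertex has exponential size. Savitch's theorem removes the non-determinism.
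\endproof

\subsection{Eliminating Boolean operations}

The lower bound for $\PTL\times\RCC$ rests on the fact that `until' can compute unions. For variables $x,y,z$ and fresh variables $a_0,b_0,a_1,b_1$, let $\mathsf{Sum}(x,y,z)$ be
\[
\bigvee_{j=0,1}\big(\nx b_j=x\ \wedge\ \nx a_j=y\ \wedge\ \nx\nx a_j=y\ \wedge\ \nx\nx b_j=y\ \wedge\ z=a_j\U b_j\big).
\]

\begin{lem}\label{sum}
If $\mathsf{Sum}(x,y,z)$ is true at $n$, then $z^n=x^n+y^n$. Conversely, if $z^n=x^n+y^n$ for all $n$, then the fresh variables can be interpreted so that $\mathsf{Sum}(x,y,z)$ is true at all moments.
\end{lem}
\proof
If the first four equations of the $j$-th disjunct hold at $n$, then two applications of \eqref{unfold} give
\[
(a_j\U b_j)^n=x^n+y^n\cdot\big(y^n+y^n\cdot(a_j\U b_j)^{n+2}\big)=x^n+y^n.
\]
This proves the first claim. For the second, put $b_j^{n+1}=x^n$ and $a_j^{n+1}=a_j^{n+2}=b_j^{n+2}=y^n$ whenever $n\equiv j\pmod2$. No value is assigned twice.
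\endproof

\begin{prop}\label{reduce}
From a formula $\varphi$ of $\PTL\times\BRCC$ one can compute in polynomial time a formula $\varphi^*$ of $\PTL\times\RCC$, with a distinguished variable $u$, such that:
\begin{enumerate}
\item if $\varphi$ has a model on $X$, then $\varphi^*$ has a model on $X$ in which $u$ always denotes $X$;
\item in any model of $\varphi^*$, the variable $u$ denotes a constant non-empty region $Y$, and $\varphi$ has a model on the subspace $Y$.
\end{enumerate}
\end{prop}
\proof
Assume that $\varphi$ is built from contact formulas. Take a fresh variable $x_\varrho$ for each region subterm $\varrho$, and replace each $\Con(\varrho,\sigma)$ by $\Con(x_\varrho,x_\sigma)$. To obtain $\varphi^*$, add conjuncts saying that the following hold at all moments, past, present and future, for all subterms of the indicated forms:
\begin{itemize}
\item $u=\nx u$, $\Con(u,u)$ and $x_\varrho\leq u$;
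\item $\mathsf{Sum}(x_\varrho,x_{-\varrho},u)$ and $\forall\,\overline{\I x_\varrho\sqcap\I x_{-\varrho}}$;
\item $\mathsf{Sum}(x_\varrho,x_\sigma,x_{\varrho+\sigma})$;
\item $x_{\varrho\U\sigma}=x_\varrho\U x_\sigma$ and $x_{\varrho\Si\sigma}=x_\varrho\Si x_\sigma$.
\end{itemize}
Each occurrence of $\mathsf{Sum}$ has its own fresh variables. For the first claim, give $x_\varrho$ the values of $\varrho$ and apply Lemma \ref{sum}.

For the second, let $X$ be the space of the model. Since $Y$ is regular closed, $\cl(O\cap Y)=\cl(O\cap\inte Y)$ for every open $O\subseteq X$. It follows that $\Reg(Y)=\{A\in\Reg(X):A\subseteq Y\}$. This algebra has the same joins and binary products as $\Reg(X)$, and its complement is $A\mapsto Y\cdot-A$. Interpret each variable $p$ of $\varphi$ on $Y$ by $p^n=x_p^n$. By Lemmas \ref{join} and \ref{sum} and induction, the value of $\varrho$ on $Y$ at $n$ is $x_\varrho^n$. Two subsets of $Y$ meet in $Y$ exactly when they meet in $X$, so this model satisfies $\varphi$.
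\endproof

\begin{thm}\label{main}
Over arbitrary topological spaces, with time $\N$ or $\Z$, satisfiability is 2\textsc{ExpSpace}-complete for $\PTL\times\RC$ and \textsc{ExpSpace}-complete for $\PTL\times\BRCC$ and $\PTL\times\RCC$.
\end{thm}
\proof
The upper bounds are Proposition \ref{upper}. It is proved in \cite[Section 3]{jair} that, for both flows of time and with or without FSA, satisfiability is 2\textsc{ExpSpace}-hard for $\PTL\circ\RC$ and \textsc{ExpSpace}-hard for $\PTL\circ\BRCC$. These are fragments of $\PTL\times\RC$ and $\PTL\times\BRCC$. Proposition \ref{reduce} transfers the second bound to $\PTL\times\RCC$.
\endproof

Both constructions in Proposition \ref{reduce} preserve FSA. Indeed, if each variable takes finitely many values, then by Lemma \ref{join} the values of each region term lie in a finite subalgebra. So $\PTL\times\RCC$ is also \textsc{ExpSpace}-hard under FSA, which matches the upper bound of \cite{jair}.

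\section{Nested interiors}\label{secmax}

Theorem \ref{main} does not extend to $\RCmax$. The reason is that boundaries of regions can store numbers. We use a variant of the Rieger--Nishimura ladder \cite{nishimura}, together with the familiar representation of a counter as the difference of two increasing ones.

For a triple $A=(A_0,A_1,A_2)$ of closed sets, with indices modulo $3$, define a triple $h(A)$ by
\[
h(A)_i=\cl\big((A_i\cap A_{i+1})\setminus A_{i+2}\big).
\]
Note that $h(A)_i\subseteq A_i$. Write $\partial E$ for the boundary of $E$.

\begin{lem}\label{ladder}
There are a space and regular closed sets $E^k_i$ in it, for $k\in\N$ and $i\in\Z/3$, such that $E_i^{k+1}\subseteq E_i^k$, the triples $D^k=(\partial E^k_i)_i$ satisfy $D^{k+1}=h(D^k)$, and $D^{k+1}_0\neq D^k_0$.
\end{lem}
\proof
Take the points $y\in\N\times\Z/3$, a point $\ell_y$ for each of them, and one more point $\ell$. Consider the partial order generated by
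\[
(k+1,i)<(k,i),\qquad(k+1,i)<(k,i+1),\qquad y<\ell_y,\qquad y<\ell,
\]
and let the open sets be the upward closed ones. The closure of $\{(k,i)\}$ is
\[
D^k_i=\{(k,i),(k+1,i),(k+1,i-1)\}\cup\{(m,j):m\geq k+2\}.
\]
Hence $(D^k_i\cap D^k_{i+1})\setminus D^k_{i+2}=\{(k+1,i)\}$, which gives $h(D^k)=D^{k+1}$. Also $D^{k+1}_i\subsetneq D^k_i$.

Let $E^k_i=D^k_i\cup\{\ell_y:y\in D^k_i\}$. This is the closure of the open set $\{\ell_y:y\in D^k_i\}$. Every point of $D^k_i$ lies below $\ell\notin E^k_i$, so $\partial E^k_i=D^k_i$.
\endproof

A {\em two-counter machine} has finitely many states, including an initial one, and finitely many transitions between them. Each transition increments a counter, decrements a positive counter, or tests that a counter is zero. It is $\Sigma^1_1$-hard to decide whether such a non-deterministic machine, started in the initial state with empty counters, has a computation that visits this state infinitely often \cite{ah}.

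\begin{thm}\label{max}
Satisfiability for $\PTL\circ\RCmax$ is $\Sigma^1_1$-hard. The same holds for the fragment of $\PTL\times\RCmax$ whose only temporal operator, on terms and on formulas, is $\Diamond$.
\end{thm}
\proof
Let $\varrho'$ stand for $\nx\varrho$ in the first case and for $\Diamond\varrho$ in the second. A {\em register} is a triple $x=(x_0,x_1,x_2)$ of variables. Its {\em content} at $n$ is the triple $\partial x^n$ of boundaries of the $x_i^n$. Boundary and closure are definable in $\RCmax$, so for triples $x,y$ of region terms we have formulas
\[
\eq(x,y):\ \partial x=\partial y,\qquad\qquad\step(x):\ \partial x'=h(\partial x),
\]
where primes and equations are read componentwise.

Given a machine, take registers $c,u_1,v_1,u_2,v_2$, and a register $s_e$ for each transition $e$. Let $\mathsf{eff}_e$ be
\begin{itemize}
\item $\step(u_j)$, if $e$ increments counter $j$;
\item $\neg\eq(u_j,v_j)\wedge\step(v_j)$, if $e$ decrements counter $j$;
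\item $\eq(u_j,v_j)$, if $e$ tests counter $j$ for zero;
\end{itemize}
in each case together with $\eq(x',x)$ for those $x\in\{u_1,v_1,u_2,v_2\}$ for which $\step(x)$ is not required. Let $\mathsf{init}$ be the disjunction of $\step(s_e)$ over the transitions leaving the initial state. Our formula is the conjunction of $\mathsf{init}$, $\Box\Diamond\mathsf{init}$, the formulas $\eq(x,c)$ for all registers $x$, and $\Box^+$ applied to each of the following:
\begin{enumerate}
\item $x_i'\leq x_i$ and $\step(x)\vee\eq(x',x)$, for every register $x$ and every $i$;
\item $\step(c)$ and $\neg(\partial c_0'=\partial c_0)$;
\item exactly one of the formulas $\step(s_e)$ holds;
\item $\step(s_e)\to\mathsf{eff}_e\wedge\bigvee_f\step(s_f')$ for each $e$, where $f$ ranges over the transitions that start where $e$ ends.
\end{enumerate}

Suppose that the formula is true at some moment, which we may take to be $0$ because there are no past operators. By 1, the regions $x_i^n$ decrease for $n\geq0$. Hence, under either reading of the prime, $x_i'$ and $x_i''$ denote $x_i^{n+1}$ and $x_i^{n+2}$ at $n$.

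Let $Z=\partial c^0$. By 2, the content of $c$ at $n$ is $h^n(Z)$, and the first components of these triples strictly decrease. So the triples $h^k(Z)$ are pairwise distinct. By 1, the content of any register at any $n\geq0$ is $h^k(Z)$ for a unique $k$, which we call its {\em value}. All values are initially $0$. The formula $\eq(x,y)$ says that two values are equal, and $\step(x)$ says that the value of $x$ is about to increase by one.

Let $e_n$ be the transition for which $\step(s_{e_n})$ holds at $n$. By 4, the sequence $e_0,e_1,\dots$ is a computation in which counter $j$ is the value of $u_j$ minus the value of $v_j$. It starts in the initial state and returns to it infinitely often.

Conversely, take such a computation. Let the value of $c$ at $n$ be $n$. Let the values of $u_j$, $v_j$ and $s_e$ count, among the first $n$ transitions, the increments of counter $j$, its decrements, and the uses of $e$. On the space of Lemma \ref{ladder}, put $x_i^n=E^k_i$ when $x$ has value $k$ at $n$. Values at negative moments are arbitrary. This model makes the formula true at $0$.
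\endproof

\section{Euclidean spaces}\label{seceuc}

The spaces $\Omega$ and $\Q$ of Theorem \ref{complete} are totally disconnected. On a connected space, any two members of a finite partition into regions are linked by a chain of contacts. We use such chains to carry computations. The chains may traverse a computation in both directions, and we deal with this by determinism, as in \cite{lp}.

Consider deterministic Turing machines with one tape, infinite to the right, which initially holds a sequence $\xi\in\{0,1\}^\N$. Call a machine {\em persistent} if it runs forever on some $\xi$ that contains infinitely many ones. Persistence is $\Sigma^1_1$-hard. Indeed, it is $\Sigma^1_1$-hard to decide whether a recursive tree on $\N$ has an infinite branch \cite{rogers}, and a machine can read $\xi=0^{k_0}10^{k_1}1\cdots$ and halt as soon as $(k_0,\dots,k_j)$ leaves the tree.

Write the configurations of a machine $M$ as infinite words over a finite alphabet $\Gamma$, with an end marker $\#$ at position $0$. The initial configuration is $\gamma_\xi=\#s\,\xi$, where the symbol $s$ marks the head in its initial state. There is $\delta:\Gamma^3\to\Gamma$ such that one step of $M$ is given by the map $f$ on $\Gamma^\N$ with
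\[
f(\gamma)(0)=\gamma(0),\qquad f(\gamma)(n+1)=\delta\big(\gamma(n),\gamma(n+1),\gamma(n+2)\big).
\]
A symbol is {\em halting} if it marks the head in a halting state. After $m$ steps the head is at a position $\leq m+1$.

Take variables $p_a$ for $a\in\Gamma$, variables $q_i$ for $i\in\Z/3$, and variables $z$ and $e$. Let $\psi_M$ be the formula of $\PTL\circ\BRCC$ that makes the following assertions. Here moments are counted from the present, `always' means $\Box^+$, and $i,a,b,c$ take all possible values.
\begin{enumerate}
\item[(E1)] Always: the $p_a$ have sum $1$ and pairwise products $0$, and so do the $q_i$; $p_a=0$ if $a$ is halting; $q_i=\nx q_i$; $e=\nx e$; $z\leq\nx z$; and $(-z)\cdot\nx z\neq0$.
\item[(E2)] At moment $0$: $p_\#=1$, $e=z$ and $e\neq0$. At moment $1$: $e\leq p_s$. At each later moment $e\leq p_0$ or $e\leq p_1$, and the latter holds infinitely often.
\item[(E3)] Always: $\neg\Con(q_i\cdot p_a,\ q_i\cdot-p_a)$ and $\neg\Con(q_i\cdot z,\ q_i\cdot-z)$.
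\item[(E4)] Always: $\neg\Con(q_i\cdot p_a\cdot\nx p_b\cdot\nx\nx p_c,\ q_{i+1}\cdot-\nx p_{\delta(a,b,c)})$.
\item[(E5)] At moment $0$: $\neg\Con(q_i,\ q_{i+1}\cdot z)$. Always: $\neg\Con(q_i\cdot z,\ q_{i+1}\cdot-\nx z)$ and $\neg\Con(q_i\cdot-z,\ q_{i+1}\cdot\nx z)$.
\end{enumerate}

\begin{lem}\label{strips}
If $M$ is persistent, then $\psi_M$ is satisfiable on $\R^d$ for every $d\geq1$.
\end{lem}
\proof
Let $\xi$ witness persistence. Put $K_0=(-\infty,1]\times\R^{d-1}$ and $K_m=[m,m+1]\times\R^{d-1}$ for $m\geq1$. The unions of these strips form a subalgebra of $\Reg(\R^d)$ isomorphic to the power set of $\N$, and $K_m$ meets $K_l$ exactly when $|m-l|\leq1$. For $n\geq0$, let
\[
p_a^n=\bigcup_{f^m(\gamma_\xi)(n)=a}K_m,\qquad q_i^n=\bigcup_{m\equiv i\ (\mathrm{mod}\ 3)}K_m,\qquad z^n=\bigcup_{m\leq n}K_m,\qquad e^n=K_0.
\]
Then (E1) and (E2) hold. Two strips in the same $q_i$ meet only if they are equal, which gives (E3). If $K_m\subseteq q_i^n$ meets $K_l\subseteq q_{i+1}^n$, then $l=m+1$, which gives (E4) and (E5).
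\endproof

\begin{lem}\label{chains}
If $\psi_M$ is satisfiable on a connected space $X$, then $M$ is persistent.
\end{lem}
\proof
We may assume that $\psi_M$ is true at $0$. By (E1) and (E2), there is a unique $\xi$ such that $e^0\leq p^n_{\gamma_\xi(n)}$ for all $n\geq0$, and $\xi$ contains infinitely many ones. Fix $m\geq0$. We will show that $f^m(\gamma_\xi)$ has no halting symbol at a position $\leq m+1$. As $m$ is arbitrary, this proves the lemma.

Let $N=2m+1$. A {\em cell} is a non-zero product of the form
\[
q_i^0\cdot\prod_{n=0}^Np^n_{\gamma(n)}\cdot\prod_{n=0}^N\pm z^n.
\]
We call $i$ its {\em colour} and $\gamma(0)\cdots\gamma(N)$ its {\em word}. Its {\em height} is the least $n\leq N$ such that it lies below $z^n$, or $\infty$ if there is none. By (E1) and (E2) there are cells of heights $0$ and $m$. The cells are finitely many closed sets covering $X$. Since $X$ is connected, any two cells are linked by a chain of cells in which consecutive members are distinct and intersect.

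By (E3), distinct intersecting cells have different colours, so we may name them $A,B$ with colours $i,i+1$. Extend their words arbitrarily to $\gamma_A,\gamma_B\in\Gamma^\N$. By (E2) and (E4),
\begin{equation}\label{agree}
\gamma_B(n)=f(\gamma_A)(n)\quad\text{for }0\leq n\leq N-1.
\end{equation}
By (E5), $B$ does not lie below $z^0$, and for $n<N$ we have $B\leq z^{n+1}$ if and only if $A\leq z^n$. So if either cell has height less than $N$, then the height of $B$ is that of $A$ plus one.

Take a chain from a cell of height $0$ to a cell of height $m$, and cut it at its first cell of height $m$. All its cells then have height at most $m$. For such a cell $A$, of height $j$, let $F(A)$ be the restriction of $f^{m-j}(\gamma_A)$ to the positions $0,\dots,m+1$. This depends only on the positions $\leq2m+1-j$ of $\gamma_A$, hence only on the word of $A$.

Let $A,B$ be neighbours in the chain, in either order, with heights $j$ and $j+1$. Then $F(B)$ depends only on the positions $\leq2m-j\leq N-1$ of $\gamma_B$, so $F(A)=F(B)$ by \eqref{agree}. Thus $F$ is constant along the chain.

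The first cell lies below $z^0=e^0$, so its word is a prefix of $\gamma_\xi$, and $F$ is the restriction of $f^m(\gamma_\xi)$ to $0,\dots,m+1$. At the last cell, $F$ is a prefix of the cell's own word, which has no halting symbol by (E1).
\endproof

\begin{thm}\label{euclid}
For every $d\geq1$, satisfiability on $\R^d$ is $\Sigma^1_1$-complete for each of $\PTL\circ\BRCC$, $\PTL\times\RCC$, $\PTL\times\BRCC$ and $\PTL\times\RC$.
\end{thm}
\proof
Lemmas \ref{strips} and \ref{chains} give hardness for $\PTL\circ\BRCC$ and its extensions. For $\PTL\times\RCC$, use $\psi_M^*\wedge(u\leq\I u)$, with $\psi_M^*$ as in Proposition \ref{reduce}. The extra conjunct makes the region $Y$ clopen, so $Y=\R^d$.

For the upper bound, code a regular closed set by the set of open rational boxes disjoint from it. For a set $\mathfrak c$ of boxes, let $\mathfrak c^\perp$ consist of the boxes disjoint from all members of $\mathfrak c$. The codes are exactly the sets with $\mathfrak c=\mathfrak c^{\perp\perp}$. On codes, complement is $\mathfrak c\mapsto\mathfrak c^\perp$ and join is intersection. By Lemma \ref{join}, the codes of the regions $[t]_n$ of \S\ref{secext} are therefore arithmetical in the code of the model, uniformly in $n$.

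A world $w$ belongs to $W_n$ if and only if some closed rational box misses $[t]_n$ for all $t\notin w$ and meets $\bigcap_{t\in w}[t]_n$. By compactness, a closed box misses a finite intersection of coded sets exactly when it is covered by finitely many boxes from their codes. Hence, by Lemma \ref{sim}, the truth of $\varphi$ is arithmetical in the code of the model, and satisfiability is $\Sigma^1_1$.
\endproof

In particular, none of these logics has a recursive axiomatization over $\R^d$. Over arbitrary spaces, Theorem \ref{main} gives an algorithm but no proof system, and we have not looked for one. We have also not treated dense flows of time, for which both Lemma \ref{join} and the successor relation $g$ would have to be replaced.

\begin{thebibliography}{99}

\bibitem{ah} R. Alur and T. A. Henzinger. A really temporal logic. {\em Journal of the ACM}, 41(1):181--204, 1994.

\bibitem{fd} D. Fern\'andez-Duque. Non-deterministic semantics for dynamic topological logic. {\em Annals of Pure and Applied Logic}, 157:110--121, 2009.

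\bibitem{fditl} D. Fern\'andez-Duque. The intuitionistic temporal logic of dynamical systems. {\em Logical Methods in Computer Science}, 14(3), 2018.

\bibitem{book} D. Gabbay, A. Kurucz, F. Wolter and M. Zakharyaschev. {\em Many-Dimensional Modal Logics: Theory and Applications}. Elsevier, 2003.

\bibitem{jair} D. Gabelaia, R. Kontchakov, A. Kurucz, F. Wolter and M. Zakharyaschev. Combining spatial and temporal logics: expressiveness vs.\ complexity. {\em Journal of Artificial Intelligence Research}, 23:167--243, 2005.

\bibitem{hwz} I. Hodkinson, F. Wolter and M. Zakharyaschev. Decidable fragments of first-order temporal logics. {\em Annals of Pure and Applied Logic}, 106:85--134, 2000.

\bibitem{konev} B. Konev, R. Kontchakov, F. Wolter and M. Zakharyaschev. On dynamic topological and metric logics. {\em Studia Logica}, 84:129--160, 2006.

\bibitem{handbook} R. Kontchakov, A. Kurucz, F. Wolter and M. Zakharyaschev. Spatial logic + temporal logic = ? In {\em Handbook of Spatial Logics}, pages 497--564. Springer, 2007.

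\bibitem{lp} H. R. Lewis and C. H. Papadimitriou. Symmetric space-bounded computation. {\em Theoretical Computer Science}, 19:161--187, 1982.

\bibitem{mh} S. Miyano and T. Hayashi. Alternating finite automata on $\omega$-words. {\em Theoretical Computer Science}, 32:321--330, 1984.

\bibitem{nishimura} I. Nishimura. On formulas of one variable in intuitionistic propositional calculus. {\em Journal of Symbolic Logic}, 25:327--331, 1960.

\bibitem{rcc} D. Randell, Z. Cui and A. Cohn. A spatial logic based on regions and connection. In {\em Proceedings of KR 1992}, pages 165--176.

\bibitem{renz} J. Renz. A canonical model of the region connection calculus. In {\em Proceedings of KR 1998}, pages 330--341.

\bibitem{rogers} H. Rogers. {\em Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\bibitem{wzecai} F. Wolter and M. Zakharyaschev. Spatial reasoning in RCC-8 with Boolean region terms. In {\em Proceedings of ECAI 2000}, pages 244--248.

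\bibitem{wzkr} F. Wolter and M. Zakharyaschev. Spatio-temporal representation and reasoning based on RCC-8. In {\em Proceedings of KR 2000}, pages 3--14.

\end{thebibliography}

\end{document}
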